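\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\id{\operatorname{id}}
\def\End{\operatorname{End}}
\def\Rep{\mathsf{Rep}}
\def\e{\varepsilon}
\def\k{\Bbbk}
\def\M{\mathfrak{M}}
\def\YD{\mathfrak{YD}}
\def\T{\mathcal{T}}
\def\op{\mathrm{op}}
\def\cop{\mathrm{cop}}
\def\co{\mathrm{co}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[A short proof of the tensor equivalences for quantum doubles]
{The quantum double of Hopf algebras and its tensor equivalences via one convolution equation}
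\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Kong and Li proved that the quantum double $K^{\ast\cop}\bowtie_\sigma H$ of two paired finite-dimensional Hopf algebras is a left partial dual of $K^\op\otimes H$. From the reconstruction theorem for partial duals they deduced that the categories
$$\Rep(K^{\ast\cop}\bowtie_\sigma H),\qquad {}_H\YD^K,\qquad
\big({}^K_K\M^K_H\big)^\vee,\qquad {}^{K^\ast}_{K^\ast}\M^{H^\ast}_{K^\ast}$$
are tensor equivalent. We give a short, self-contained proof of these results that needs no reconstruction theorem. The compatibility conditions to be compared reduce to the single equation $q\ast\sigma=\sigma\ast p$ in a convolution algebra.
\end{abstract}

\maketitle

\section{Introduction}

Representations of the Drinfeld double $D(H)$ \cite{Dri86} have two classical descriptions. Majid \cite{Maj91} identified them with Yetter-Drinfeld modules, and Schauenburg \cite{Sch94} showed that these are tensor equivalent to two-sided two-cosided Hopf modules. Doi and Takeuchi \cite{DT94} attached a more general double $K^{\ast\cop}\bowtie_\sigma H$ to a pairing of two Hopf algebras, and both descriptions were recently extended to it by He, Kong and Li \cite{HKL25}.

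Their main results are the next two theorems. In both, $H$ and $K$ are finite-dimensional Hopf algebras over an arbitrary field $\k$, and $\sigma:K^\ast\otimes H\to\k$ is an arbitrary Hopf pairing.

\begin{theorem}[{\cite[Theorem 1.1]{HKL25}}]\label{thm:A}
\leavevmode
\begin{itemize}
\item[\rm(1)] The Hopf algebra $K^\op\otimes H$ has $K^{\ast\cop}\bowtie_\sigma H$ as a left partial dual.
\item[\rm(2)] There is a tensor equivalence
$$\Rep(K^{\ast\cop}\bowtie_\sigma H)\approx{}_{K^{\ast\cop}}\M^{K^{\ast\cop}\otimes H^\ast}_{K^{\ast\cop}},$$
where the relative Doi-Hopf modules on the right are taken with respect to the coaction
$a\mapsto\sum a_{(2)}\otimes\big(a_{(1)}\otimes\sigma(a_{(3)},-)\big)$ on $K^{\ast\cop}$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HKL25}}]\label{thm:B}
Write $(-)^\vee$ for the reversal of arrows. Then
\begin{equation}\label{eq:chain}
\big({}^K_K\M^K_H,\,\square_K\big)^\vee
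\approx\big({}^{K^\ast}_{K^\ast}\M^{H^\ast}_{K^\ast},\,\otimes_{K^\ast}\big)
\approx\Rep(K^{\ast\cop}\bowtie_\sigma H)\cong{}_H\YD^K
\end{equation}
as finite tensor categories, the last step being an isomorphism.
\end{theorem}

The only earlier proof of the full statements that we know is the one in \cite{HKL25}. It obtains the middle equivalence in \eqref{eq:chain} from Theorem \ref{thm:A}(1) and Li's reconstruction theorem \cite[Theorem 4.22]{Li23}. The latter has a long proof, which makes an equivalence of Takeuchi monoidal for an arbitrary coideal subalgebra and involves quasi-Hopf algebras.

Our purpose is to replace this by one cancellation. Let $K^\ast$ and $H$ act on a vector space $V$, with no compatibility assumed. Let $p_V$ and $q_V$ send $a\otimes h$ to the operators $ah$ and $ha$ respectively. In the convolution algebra of $K^{\ast\cop}\otimes H$, the three conditions at issue become
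$$\begin{array}{lcl}
V\text{ is a module over the double}&\iff& q_V=\sigma\ast p_V\ast\sigma^{-1},\\[2pt]
V\text{ is a Yetter-Drinfeld module}&\iff& \sigma^{-1}\ast q_V\ast\sigma=p_V,\\[2pt]
V\otimes K^\ast\text{ lies in }{}^{K^\ast}_{K^\ast}\M^{H^\ast}_{K^\ast}
&\iff& q_V\ast\sigma\ast p_{K^\ast}=\sigma\ast p_V\ast p_{K^\ast}.
\end{array}$$
The factor $p_{K^\ast}$ can be cancelled, so all three say that $q_V\ast\sigma=\sigma\ast p_V$. It then remains to observe that every Hopf module has the form $V\otimes K^\ast$, and that tensoring two such modules over $K^\ast$ removes one copy of $K^\ast$. Theorem \ref{thm:A}(1) plays no part in this argument, and we verify it separately from the definition.

Several of the ideas are not ours. The passage between a Hopf bimodule and its coinvariants with an adjoint action is the method of Woronowicz \cite{Wor89} and Schauenburg \cite{Sch94} for $K=H$. It rests on the fundamental theorem of Hopf modules \cite{LS69}, whose standard proof we include. Relative versions, as equivalences of abelian categories, are in \cite{BDRV98,Sch99}; see \cite{SS25} for a recent categorical approach, and \cite{Li26} for partial duals in braided categories. Doi and Takeuchi \cite{DT94} described the double as a two-sided cocycle twist, and Lu \cite{Lu94} described the Heisenberg double as a one-sided twist. One direction of our Lemma \ref{lem:cancel} is an instance of the resulting action of modules over the first on modules over the second; see \cite{Lau15}. Cibils and Rosso \cite{CR98} related both doubles to Hopf bimodules. The mapping system used for Theorem \ref{thm:A}(1) is the one found in \cite{HKL25}.

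What we add is the use of the cancellation in both directions. It shows at once that $V\otimes K^\ast$ is a Hopf module and that the coinvariants of a Hopf module form a module over the double. Thus it also removes the two compatibility computations that a direct adaptation of the classical method would require.

Section \ref{sec:2} contains only definitions. In Section \ref{sec:3} we prove Theorem \ref{thm:A}(1) and derive the convolution equation. In Section \ref{sec:4} we deduce the tensor equivalences, and check that they are given by the same functors as in \cite{HKL25}.

\section{Preliminaries}\label{sec:2}

All modules and comodules are finite-dimensional over $\k$. A tensor equivalence is a $\k$-linear strong monoidal equivalence; see \cite{EGNO15} for the terminology. From now on Sweedler's notation is written without summation signs. Products and Sweedler indices in $K$ and $K^\ast$ always refer to these Hopf algebras themselves, never to $K^\op$ or $K^{\ast\cop}$. The antipode of a finite-dimensional Hopf algebra is bijective \cite{LS69}, and we use without comment that
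$$x_{(2)}S^{-1}(x_{(1)})=\e(x)1=S^{-1}(x_{(2)})x_{(1)}.$$

\subsection{Quantum doubles of Hopf pairings}

A Hopf pairing $\sigma:K^\ast\otimes H\to\k$ is the same as a Hopf algebra map $f:H\to K$, via $\sigma(a,h)=\la a,f(h)\ra$. The maps $f$ and $f^\ast$ are called $\sigma_r$ and $\sigma_l$ in \cite{HKL25}.

\begin{notation}
Put $A=K^\ast$ and $\bar f=S^{-1}\circ f$. For $a\in A$ and $h\in H$, put
$$\bar\sigma(a,h)=\la a,\bar f(h)\ra,\qquad h\rightharpoonup a=a_{(1)}\,\sigma(a_{(2)},h).$$
\end{notation}

The action $\rightharpoonup$ is the usual hit action of $K$ pulled back along $f$, so it makes $A$ a left $H$-module algebra.

\begin{definition}[{\cite[Proposition 2.2]{DT94}}]
The \emph{quantum double} $D=K^{\ast\cop}\bowtie_\sigma H$ is the Hopf algebra with underlying coalgebra $A^\cop\otimes H$, unit $1\bowtie1$, and product
\begin{equation}\label{eq:D}
(a\bowtie h)(b\bowtie g)=\sigma(b_{(3)},h_{(1)})\,(ab_{(2)}\bowtie h_{(2)}g)\,\bar\sigma(b_{(1)},h_{(3)}).
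\end{equation}
\end{definition}

The convolution of two linear maps from $D$ to an algebra is therefore
\begin{equation}\label{eq:conv}
(u\ast w)(a\bowtie h)=u(a_{(2)}\bowtie h_{(1)})\,w(a_{(1)}\bowtie h_{(2)}).
\end{equation}
We regard $\sigma$ and $\bar\sigma$ as scalar-valued maps on $D$. They are convolution inverses, since $\bar f(h_{(2)})f(h_{(1)})=\e(h)1=f(h_{(2)})\bar f(h_{(1)})$.

\subsection{Relative Yetter-Drinfeld modules}

\begin{definition}[{\cite{CMZ97}, \cite[Subsection 2.2]{HKL25}}]
An object of ${}_H\YD^K$ is a left $H$-module $V$ with a right $K$-coaction $v\mapsto v_{\la0\ra}\otimes v_{\la1\ra}$ such that
\begin{equation}\label{eq:YD}
(hv)_{\la0\ra}\otimes(hv)_{\la1\ra}=h_{(2)}v_{\la0\ra}\otimes f(h_{(3)})\,v_{\la1\ra}\,\bar f(h_{(1)}).
\end{equation}
On $V\otimes W$ the action is diagonal, and the coaction is
$v\otimes w\mapsto v_{\la0\ra}\otimes w_{\la0\ra}\otimes w_{\la1\ra}v_{\la1\ra}$.
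\end{definition}

\subsection{Mapping systems and left partial duals}

\begin{definition}[{\cite[Definition 2.6]{Li23}}]
Let $L$ be a finite-dimensional Hopf algebra. A \emph{partially admissible mapping system} consists of linear maps $\iota:B\to L$, $\pi:L\to C$, $\zeta:L\to B$ and $\gamma:C\to L$ with the following properties.
\begin{itemize}
\item[(P1)] $\iota$ is an injective map of left $L$-comodule algebras, and $\pi$ is a surjective map of right $L$-module coalgebras.
\item[(P2)] $\iota(B)=\{l\in L\mid l_{(1)}\otimes\pi(l_{(2)})=l\otimes\pi(1)\}$.
\item[(P3)] $\zeta$ and $\gamma$ are convolution invertible.
\item[(P4)] $\zeta$ is left $B$-linear, and $\gamma$ is right $C$-colinear.
\item[(P5)] $\zeta(1)=1$, $\e\iota\zeta=\e$, $\gamma\pi(1)=1$ and $\e\gamma=\e$.
\item[(P6)] $\iota\zeta(l_{(1)})\,\gamma\pi(l_{(2)})=l$ for all $l\in L$.
\end{itemize}
\end{definition}

Write $b\mapsto b_{[-1]}\otimes b_{[0]}$ for the coaction on $B$ and $\triangleleft$ for the action on $C$. Let $L$ act on $C^\ast$ by $\la l\cdot a,c\ra=\la a,c\triangleleft l\ra$, and choose dual bases $\{c_i\}$ of $C$ and $\{c^i\}$ of $C^\ast$.

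\begin{definition}[{\cite[Section 3.1]{Li23}}]\label{def:pd}
The \emph{left partial dual} determined by such a system is the quasi-Hopf algebra $C^\ast\#B$ on the space $C^\ast\otimes B$ with product
$$(a\#b)(a'\#b')=a\,(b_{[-1]}\cdot a')\,\#\,b_{[0]}b'$$
and counit $a\#b\mapsto\la a,\pi(1)\ra\,\e\iota(b)$. Its comultiplication, which is an algebra map, and its associator $\phi$ are given by
\begin{align*}
\Delta(a\#1)&=\sum_i\big(\gamma(c_i)_{(1)}\cdot a\,\#\,\zeta[\gamma(c_i)_{(2)}]\big)\otimes(c^i\#1),\\
\Delta(1\#b)&=\sum_i\big(1\#\zeta[\gamma(c_i)b_{[-1]}]\big)\otimes(c^i\#b_{[0]}),\\
\phi^{-1}&=\sum_{i,j}\big(1\#\zeta[\gamma(c_i)\gamma(c_j)_{(1)}]\big)\otimes\big(c^i\#\zeta[\gamma(c_j)_{(2)}]\big)\otimes(c^j\#1).
\end{align*}
\end{definition}

When $\phi$ is trivial, $C^\ast\#B$ is regarded as an ordinary Hopf algebra. It is then determined by its bialgebra structure.

\section{The quantum double as a left partial dual, and the equation of its modules}\label{sec:3}

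\subsection{Realization as a left partial dual}

Take $L=K^\op\otimes H$, $B=H$ and $C=K^\op$, so that $C^\ast=A$ as an algebra. Following \cite{HKL25}, set
\begin{equation}\label{eq:system}
\begin{aligned}
\iota(h)&=\bar f(h_{(2)})\otimes h_{(1)},&\qquad \pi(k\otimes h)&=kf(h),\\
\zeta(k\otimes h)&=\e(k)h,& \gamma(k)&=k\otimes1.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:pd}
The maps \eqref{eq:system} form a partially admissible mapping system, and its left partial dual is $D$.
\end{theorem}

\begin{proof}
The maps $\zeta$ and $\gamma$ are Hopf algebra maps, and
\begin{equation}\label{eq:four}
\zeta\iota=\id,\qquad \pi\gamma=\id,\qquad \pi\iota=\e(-)1,\qquad \zeta\gamma=\e(-)1.
\end{equation}
Since $\bar f:H\to K^\op$ is an algebra map, so is $\iota$. Since $\bar f$ reverses coproducts,
\begin{equation}\label{eq:coideal}
\Delta\iota(h)=\big(\bar f(h_{(3)})\otimes h_{(1)}\big)\otimes\iota(h_{(2)}).
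\end{equation}
Thus $\iota$ identifies $H$ with a left coideal subalgebra of $L$, and we give $H$ the resulting coaction. Next, $c\triangleleft(k\otimes h)=kcf(h)$ is a right action and a coalgebra map $C\otimes L\to C$, and $\pi(l)=1\triangleleft l$. This proves (P1).

Properties (P3) and (P5) hold because $\zeta$ and $\gamma$ are Hopf algebra maps, $\e\iota=\e$ and $\pi(1)=1$. Property (P4) holds because the algebra map $\zeta$ retracts $\iota$ and the coalgebra map $\gamma$ is a section of $\pi$. For $l=k\otimes h$, the left side of (P6) is
$$\iota(h_{(1)})\,\gamma(kf(h_{(2)}))=kf(h_{(3)})\bar f(h_{(2)})\otimes h_{(1)}=l.$$
In (P2), the inclusion $\subseteq$ follows from \eqref{eq:coideal} and $\pi\iota=\e(-)1$. Conversely, if $l_{(1)}\otimes\pi(l_{(2)})=l\otimes1$, then (P6) gives $l=\iota\zeta(l)$.

Now we read off the partial dual. The action of $L$ on $A$ is
$$(k\otimes h)\cdot a=\la a_{(1)},k\ra\,a_{(2)}\,\sigma(a_{(3)},h).$$
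Together with \eqref{eq:coideal}, this turns the product of Definition \ref{def:pd} into \eqref{eq:D}. The counit is $\e\otimes\e$. In the other three formulas we use $\zeta[\gamma(c)l]=\e(c)\zeta(l)$ and $\sum_i\e(c_i)c^i=1$. They show that $\phi$ is trivial and that, with $a=a\#1$ and $h=1\#h$,
$$\Delta(a)=\sum_i\la a_{(1)},c_i\ra\,a_{(2)}\otimes c^i=a_{(2)}\otimes a_{(1)},\qquad
\Delta(h)=\zeta(h_{[-1]})\otimes h_{[0]}=h_{(1)}\otimes h_{(2)}.$$
This is the comultiplication of $D$.
\end{proof}

\subsection{The convolution equation and relative Yetter-Drinfeld modules}

\begin{definition}
An \emph{$(A,H)$-space} is a vector space $V$ with a left $A$-action and a left $H$-action, subject to no compatibility condition. For such a space, define $p_V,q_V:D\to\End(V)$ by
$$p_V(a\bowtie h)v=a(hv),\qquad q_V(a\bowtie h)v=h(av).$$
\end{definition}

The $(A,H)$-spaces form a monoidal category under
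\begin{equation}\label{eq:tensor}
a(v\otimes w)=a_{(2)}v\otimes a_{(1)}w,\qquad h(v\otimes w)=h_{(1)}v\otimes h_{(2)}w.
\end{equation}
Let $\End(V)$ and $\End(W)$ act on their own tensorands of $V\otimes W$. Comparing \eqref{eq:tensor} with \eqref{eq:conv} gives
\begin{equation}\label{eq:pq}
p_{V\otimes W}=p_V\ast p_W,\qquad q_{V\otimes W}=q_V\ast q_W.
\end{equation}

A $D$-module is an $(A,H)$-space by restriction to $A\bowtie1$ and $1\bowtie H$. An object of ${}_H\YD^K$ is one as well, because a right $K$-coaction is the same as a left $A$-action, via $av=v_{\la0\ra}\la a,v_{\la1\ra}\ra$.

\begin{proposition}\label{prop:YD}
In this way both $\Rep(D)$ and ${}_H\YD^K$ are identified with the full monoidal subcategory of those $(A,H)$-spaces $V$ for which
\begin{equation}\label{eq:main}
q_V\ast\sigma=\sigma\ast p_V.
\end{equation}
In particular, there is a tensor isomorphism $\Rep(D)\cong{}_H\YD^K$.
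\end{proposition}

\begin{proof}
As $a\bowtie h=(a\bowtie1)(1\bowtie h)$, the only possible extension of the two actions to $D$ is $p_V$. By \eqref{eq:D}, it is an algebra map if and only if $q_V=\sigma\ast p_V\ast\bar\sigma$. On the other hand, evaluating $a\in A$ on the second tensorand of \eqref{eq:YD} rewrites that condition as
$$a(hv)=\bar\sigma(a_{(3)},h_{(1)})\;h_{(2)}(a_{(2)}v)\;\sigma(a_{(1)},h_{(3)}),$$
that is, $p_V=\bar\sigma\ast q_V\ast\sigma$. Both equations are equivalent to \eqref{eq:main}. In both categories the morphisms are the maps that commute with the two actions, the unit is the trivial $(A,H)$-space $\k$, and the tensor product is \eqref{eq:tensor}.
\end{proof}

We say that an $(A,H)$-space $M$ satisfies the \emph{Heisenberg relation} if
\begin{equation}\label{eq:heis}
h(am)=(h_{(1)}\rightharpoonup a)(h_{(2)}m)\quad\text{for all }a,h,m,\qquad\text{that is,}\quad q_M=\sigma\ast p_M.
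\end{equation}
We view $A$ as an $(A,H)$-space through left multiplication and $\rightharpoonup$. It satisfies \eqref{eq:heis} because it is an $H$-module algebra.

\begin{lemma}\label{lem:cancel}
An $(A,H)$-space $V$ is a $D$-module if and only if $V\otimes A$ satisfies the Heisenberg relation.
\end{lemma}

\begin{proof}
By \eqref{eq:pq} and $q_A=\sigma\ast p_A$,
$$q_{V\otimes A}=(q_V\ast\sigma)\ast p_A,\qquad \sigma\ast p_{V\otimes A}=(\sigma\ast p_V)\ast p_A.$$
The operator $a_{(2)}h_{(1)}S(h_{(2)})S^{-1}(a_{(1)})$ on $A$ is the scalar $\e(a)\e(h)$. Hence $p_A$ has the right convolution inverse $a\bowtie h\mapsto S(h)S^{-1}(a)$, and can be cancelled. Since $\End(V)\to\End(V\otimes A)$ is injective, what remains is \eqref{eq:main}.
\end{proof}

\section{Tensor equivalences with relative Hopf modules}\label{sec:4}

\subsection{The three categories of relative Hopf modules}

The $K$-$H$-bimodules form a monoidal category under $\otimes$ with diagonal actions. In it $K$ is a coalgebra, with actions $k\cdot c\cdot h=kcf(h)$. Likewise, the $A$-$H^\ast$-bicomodules form a monoidal category with diagonal coactions. In it $A$ is an algebra, with coactions $\Delta$ and $(\id\otimes f^\ast)\Delta$.

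\begin{definition}[{\cite[Subsections 3.3 and 4.1]{HKL25}}]
\leavevmode
\begin{itemize}
\item[(1)] ${}^K_K\M^K_H$ is the category of $K$-bicomodules in the category of $K$-$H$-bimodules, with tensor product $\square_K$ and unit $K$.
\item[(2)] $\T={}^{K^\ast}_{K^\ast}\M^{H^\ast}_{K^\ast}$ is the category of $A$-bimodules in the category of $A$-$H^\ast$-bicomodules, with tensor product $\otimes_A$ and unit $A$.
\item[(3)] ${}_{K^{\ast\cop}}\M^{K^{\ast\cop}\otimes H^\ast}_{K^{\ast\cop}}$ is the category of $A$-bimodules in the category of right $A^\cop\otimes H^\ast$-comodules, with tensor product $\otimes_A$ and unit $A$. Here $A$ carries the coaction of Theorem \ref{thm:A}(2).
\end{itemize}
\end{definition}

To compare these categories it is enough to compare the ambient ones.

\begin{lemma}\label{lem:formal}
As monoidal categories,
$\big({}^K_K\M^K_H\big)^\vee\approx\T\cong{}_{K^{\ast\cop}}\M^{K^{\ast\cop}\otimes H^\ast}_{K^{\ast\cop}}$,
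where the first functor is $X\mapsto X^\ast$.
\end{lemma}

\begin{proof}
Transposing the structure maps is a contravariant equivalence from $K$-$H$-bimodules to $A$-$H^\ast$-bicomodules. It is monoidal through $(X\otimes Y)^\ast=X^\ast\otimes Y^\ast$, and it sends the coalgebra $K$ to the algebra $A$. So it matches $K$-bicomodules with $A$-bimodules. It also sends the equalizer of $X\otimes Y\rightrightarrows X\otimes K\otimes Y$ to the coequalizer of $X^\ast\otimes A\otimes Y^\ast\rightrightarrows X^\ast\otimes Y^\ast$. This gives $(X\square_KY)^\ast\cong X^\ast\otimes_AY^\ast$. These isomorphisms are coherent, because the associativity constraints are induced by that of $\otimes$ and the unit constraints by the (co)actions.

An $A$-$H^\ast$-bicomodule structure $m\mapsto m_{(-1)}\otimes m_{(0)}\otimes m_{(1)}$ is the same as a right $A^\cop\otimes H^\ast$-coaction $m\mapsto m_{(0)}\otimes(m_{(-1)}\otimes m_{(1)})$. This identification preserves diagonal coactions, and on $A$ it yields the coaction of Theorem \ref{thm:A}(2). Hence it identifies the two monoidal categories of $A$-bimodules.
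\end{proof}

Let us read right $H^\ast$-coactions as left $H$-actions. Then an object of $\T$ is an $A$-bimodule $M$ with a left $H$-action and a left $A$-coaction $\delta(m)=m_{(-1)}\otimes m_{(0)}$, subject to the Heisenberg relation \eqref{eq:heis} and to
\begin{align}
\delta(amb)&=a_{(1)}m_{(-1)}b_{(1)}\otimes a_{(2)}m_{(0)}b_{(2)},\label{eq:T1}\\
\delta(hm)&=m_{(-1)}\otimes hm_{(0)},\label{eq:T2}\\
h(mb)&=(h_{(1)}m)(h_{(2)}\rightharpoonup b)\label{eq:T3}
\end{align}
for $a,b\in A$, $h\in H$ and $m\in M$.

\subsection{The equivalence with representations of the quantum double}

For an $(A,H)$-space $V$, let $\Psi(V)$ be the $(A,H)$-space $V\otimes A$, together with the right action and the left coaction of its second tensorand:
\begin{equation}\label{eq:Psi}
\begin{gathered}
a(v\otimes x)b=a_{(2)}v\otimes a_{(1)}xb,\qquad
h(v\otimes x)=h_{(1)}v\otimes(h_{(2)}\rightharpoonup x),\\
\delta(v\otimes x)=x_{(1)}\otimes(v\otimes x_{(2)}).
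\end{gathered}
\end{equation}

\begin{theorem}\label{thm:Psi}
The functor $\Psi$ is a tensor equivalence $\Rep(D)\approx\T$. A quasi-inverse sends $M$ to
$$M^\co=\{v\in M\mid\delta(v)=1\otimes v\},$$
on which $H$ acts by restriction and $A$ acts by $a\triangleright v=a_{(2)}vS^{-1}(a_{(1)})$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Psi(V)$ lies in $\T$ if and only if $V$ is a $D$-module.}
Conditions \eqref{eq:T1}--\eqref{eq:T3} hold in $\Psi(V)$ for every $(A,H)$-space $V$. Indeed, at $m=v\otimes x$, the two sides of each condition have the common value
\begin{align*}
&a_{(1)}x_{(1)}b_{(1)}\otimes(a_{(3)}v\otimes a_{(2)}x_{(2)}b_{(2)})&&\text{in \eqref{eq:T1}},\\
&x_{(1)}\otimes\big(h_{(1)}v\otimes(h_{(2)}\rightharpoonup x_{(2)})\big)&&\text{in \eqref{eq:T2}},\\
&h_{(1)}v\otimes(h_{(2)}\rightharpoonup x)(h_{(3)}\rightharpoonup b)&&\text{in \eqref{eq:T3}}.
\end{align*}
Only the Heisenberg relation is left, so the claim is Lemma \ref{lem:cancel}.

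\smallskip
\emph{Step 2: $\Psi$ is an equivalence.}
Let $M\in\T$, and put $V=M^\co$ and $P(m)=m_{(0)}S^{-1}(m_{(-1)})$. Then $P(M)\subseteq V$, because \eqref{eq:T1} gives
$$\delta P(m)=m_{(-1)}S^{-1}(m_{(-2)})\otimes m_{(0)}S^{-1}(m_{(-3)})=1\otimes P(m).$$
The map $\mu:V\otimes A\to M$, $v\otimes x\mapsto vx$, has inverse $m\mapsto P(m_{(0)})\otimes m_{(-1)}$, since
\begin{gather*}
P(m_{(0)})m_{(-1)}=m_{(0)}S^{-1}(m_{(-1)})m_{(-2)}=m,\\
P(vx_{(2)})\otimes x_{(1)}=vx_{(3)}S^{-1}(x_{(2)})\otimes x_{(1)}=v\otimes x.
\end{gather*}
The formula for $\triangleright$ defines an action of $A$ on any $A$-bimodule. It preserves $V$, as $a\triangleright v=P(av)$. By \eqref{eq:T2}, $H$ preserves $V$ too. Thus $V$ is an $(A,H)$-space.

The bijection $\mu:\Psi(V)\to M$ is clearly right $A$-linear. It is colinear by \eqref{eq:T1} and $H$-linear by \eqref{eq:T3}. It is left $A$-linear because
$$(a_{(2)}\triangleright v)\,a_{(1)}x=a_{(3)}vS^{-1}(a_{(2)})a_{(1)}x=avx.$$
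Therefore $\Psi(V)$ lies in $\T$, and Step 1 shows that $V$ is a $D$-module. Morphisms of $\T$ restrict to $D$-linear maps on coinvariants. So $(-)^\co$ is a functor $\T\to\Rep(D)$, and $\mu:\Psi(M^\co)\cong M$ is natural.

Conversely, let $V\in\Rep(D)$. Applying $\e$ to the last tensorand of the equation $\delta(m)=1\otimes m$ shows that $\Psi(V)^\co=V\otimes1$. Moreover
$$h(v\otimes1)=hv\otimes1,\qquad a\triangleright(v\otimes1)=a_{(3)}v\otimes a_{(2)}S^{-1}(a_{(1)})=av\otimes1.$$
Hence $v\mapsto v\otimes1$ is a natural isomorphism $V\cong\Psi(V)^\co$.

\smallskip
\emph{Step 3: $\Psi$ is monoidal.}
We have $\Psi(\k)=A$. Since $A\otimes_A\Psi(W)\cong\Psi(W)$, there is a natural linear bijection
$$J_{V,W}:\Psi(V\otimes W)=V\otimes\Psi(W)\longrightarrow\Psi(V)\otimes_A\Psi(W),\qquad
v\otimes n\mapsto(v\otimes1)\otimes_An.$$
It is right $A$-linear. It preserves the other three structures because
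$$\delta(v\otimes1)=1\otimes(v\otimes1),\qquad h(v\otimes1)=hv\otimes1,\qquad a(v\otimes1)=(a_{(2)}v\otimes1)\,a_{(1)}.$$
The maps $J_{\k,V}$ and $J_{V,\k}$ are the inverse unit constraints of $\T$. Finally, both $(J_{U,V}\otimes_A\id)J_{U\otimes V,W}$ and $(\id\otimes_AJ_{V,W})J_{U,V\otimes W}$ send $u\otimes v\otimes n$ to $(u\otimes1)\otimes_A(v\otimes1)\otimes_An$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A}(1) is Theorem \ref{thm:pd}. Lemma \ref{lem:formal} and Theorem \ref{thm:Psi} give Theorem \ref{thm:A}(2) and the two equivalences in \eqref{eq:chain}. The isomorphism in \eqref{eq:chain} is Proposition \ref{prop:YD}. All the functors are $\k$-linear. Since $\Rep(D)$ is a finite tensor category, so are the other categories.
\end{proof}

\subsection{Comparison with the functors of He, Kong and Li}

The equivalences in \cite[Theorem 4.5]{HKL25} are written with a quotient in place of coinvariants. We recover that form as well. For $M\in\T$, put $\overline M=M/MA^+$, where $A^+=\ker\e$. Let $K^\op\otimes H$ act on $M$ by $(k\otimes h)m=\la m_{(-1)},k\ra\,hm_{(0)}$.

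\begin{corollary}
The formulas $a\overline m=\overline{am}$ and $h\overline m=\overline{\iota(h)m}$ make $\overline M$ a $D$-module naturally isomorphic to $M^\co$. Hence, up to natural isomorphism, the composite of \eqref{eq:chain} is $X\mapsto X^\ast/X^\ast A^+$, with quasi-inverse $V\mapsto\Psi(V)^\ast=V^\ast\otimes K$.
\end{corollary}

\begin{proof}
Through $\mu$ we may assume $M=\Psi(V)$ with $V=M^\co$. Then $\id\otimes\e$ induces a natural bijection $\overline M\to V$. It sends $a(v\otimes x)$ to $\e(x)\,av$, and it sends $\iota(h)(v\otimes x)$ to
$\la x,\bar f(h_{(3)})f(h_{(2)})\ra\,h_{(1)}v=\e(x)\,hv$.
\end{proof}

\end{document}
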